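\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\mz}{{\mathbb Z}}
\newcommand{\mn}{{\mathbb N}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\IM}{\mathrm{Mot}^{\mathrm{I}}_{F}(\mz/p\mz)}

\title{Tables of marks for upper motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Clercq and Qu\'eguiner-Mathieu which classifies sums of shifted upper motives, with coefficients in $\mz/p\mz$, by their Tate traces. The argument is modelled on Burnside's table of marks: over the function fields of the underlying varieties, the Tate traces of pairwise non-isomorphic upper motives form a triangular matrix of polynomials with non-zero diagonal entries. It needs no Krull-Schmidt theorem, no comparison of shifts and no induction. We also obtain a formula for the multiplicities of the summands, and show that the ranks of the Tate traces determine these summands up to shifts.
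\end{abstract}

\maketitle

\section{Introduction}

The motive of a projective homogeneous variety acquires more and more Tate summands as the base field grows. A natural question is whether the record of these summands determines the motive. For quadrics, the answer is given by Vishik's criterion \cite[Thm.~4.18]{V-quad}, in terms of Witt indexes. De Clercq and Qu\'eguiner-Mathieu extended it to the setting of Karpenko's upper motives \cite{K-inner}. Working with coefficients in $\mz/p\mz$, they attach to a motive its Tate trace, a largest pure Tate summand, and prove the following \cite[Thm.~4.3]{DQ}.

\begin{thm}[De Clercq and Qu\'eguiner-Mathieu's criterion]
Let $M$ and $N$ be finite sums of shifts of upper motives of irreducible, geometrically split varieties satisfying the nilpotence principle. If their Tate traces agree over the function field of each of these varieties, then $M$ and $N$ are isomorphic.
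\end{thm}

The proof in \cite{DQ} is an induction on the rank, within a Krull-Schmidt category. At each step, one shows that $M$ and $N$ have the same lowest shift, called the hook, and isolates the summands with that shift. Going back and forth between $M$ and $N$ then produces a chain of varieties, each dominating the next. A repetition in the chain gives a common summand, which is cancelled. The criterion was later extended by De Clercq, Karpenko and Qu\'eguiner-Mathieu \cite{DKQ} by means of Artin-Tate traces, again by following summands from one motive to the other. De Clercq and Tanania \cite{DT} use it as an input in their study of mixed motives.

In this article we prove the criterion in full (Theorem~\ref{main.thm}) by a linear independence argument. The idea is borrowed from Burnside \cite[Ch.~XII]{Bu}, who showed that a finite set with an action of a finite group is determined by its marks, the numbers of fixed points of the subgroups, because the table of marks of the transitive sets is triangular. We encode the Tate trace as a Laurent polynomial, so that shifts become scalars. Upper motives then play the role of transitive sets, and function fields that of subgroups. The table is again triangular, and the criterion follows because $\mz[t,t^{-1}]$ has no zero divisors.

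What is new here, to our knowledge, is this deduction. The three lemmas on which it rests are forms of known facts. Lemma~\ref{order.lem} is due to Karpenko \cite[Cor.~2.2, 2.15]{K-inner}. Lemma~\ref{support.lem} combines the argument of \cite[Lem.~2.2]{DQ} with the usual passage from $0$-cycles to correspondences \cite[\S 75]{EKM}. Lemma~\ref{trace.lem} counts Tate summands by cycles modulo numerical equivalence; see \cite{Ba,V-iso} for related constructions and \cite{LSS} for an integral one. We prove all three from the definitions, so that nothing is assumed beyond the construction of Chow motives.

The table of marks has two further consequences.
\begin{enumerate}
\item The multiplicities and shifts of the summands of a motive are computed from its Tate traces by solving a triangular system (Corollary~\ref{formula.cor}).
\item The ranks of the Tate traces suffice to determine the summands up to shifts (Corollary~\ref{rank.cor}).
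\end{enumerate}

\subsection{Notation}
We fix a field $F$ and a prime $p$, and put $\Lambda=\mz/p\mz$. All varieties are smooth and projective. Chow groups $\Ch$ and Chow motives have coefficients in $\Lambda$, with the covariant conventions of \cite[\S 64]{EKM}. The motive of a point is also denoted by $\Lambda$, and $P\{i\}$ is the $i$-th shift of $P$. For an equidimensional variety $Y$, we have
\[\Hom(\Lambda\{i\},M(Y))=\Ch_i(Y),\qquad \Hom(M(Y),\Lambda\{i\})=\Ch^i(Y),\]
and the composition of $\alpha\in\Ch_i(Y)$ with $\beta\in\Ch^i(Y)$ is $\deg(\alpha\cdot\beta)\in\Lambda$. Given a motive $P$ and a Laurent polynomial $a=\sum_i m_it^i\in\mn[t,t^{-1}]$, we write $a\cdot P$ for $\bigoplus_i P\{i\}^{\oplus m_i}$.

\section{Preliminaries on upper motives}

The motives $a\cdot\Lambda$ are called \emph{pure Tate}, and the \emph{rank} of $a\cdot\Lambda$ is $a(1)$. They form a category equivalent to that of finite-dimensional graded $\Lambda$-vector spaces. A motive is \emph{geometrically split} if it becomes pure Tate over some extension of the base field. This property passes to finite sums, shifts, summands and scalar extensions. A variety $X$ is geometrically split if $M(X)$ is. The \emph{nilpotence principle} for $X$, which we only need with coefficients in $\Lambda$, says that the kernel of $\End(M(X))\to\End(M(X_E))$ consists of nilpotent elements, for every field extension $E/F$.

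For an irreducible variety $X$, let $\epsilon_X:M(X)\to\Lambda$ be the non-zero morphism given by $[X]\in\Ch^0(X)$. If $Y$ is also irreducible, any morphism $\gamma:M(X)\to M(Y)$ satisfies $\epsilon_Y\circ\gamma={p_1}_*(\gamma)$, where $p_1:X\times Y\to X$ is the projection. Hence the equality $\epsilon_Y\circ\gamma=\epsilon_X$ means that $\gamma$ has multiplicity $1$ in the usual sense.

\begin{defi}
\begin{enumerate}
\item Let $X$ be an irreducible, geometrically split variety satisfying the nilpotence principle. An \emph{upper motive} of $X$ is an indecomposable summand $U=(X,\pi)$ of $M(X)$ such that $\epsilon_X\circ\pi=\epsilon_X$. In this case $\epsilon_X$ defines a non-zero morphism $\epsilon_U:U\to\Lambda$.
\item Given two upper motives $U$ and $V$, we write $U\succeq V$ if there is a morphism $f:U\to V$ such that $\epsilon_V\circ f=\epsilon_U$.
\end{enumerate}
\end{defi}

Whenever we speak of an upper motive, the hypotheses in (1) on the variety are understood. The relation $\succeq$ is clearly reflexive and transitive. The next lemma shows that it is a partial order on any set of pairwise non-isomorphic upper motives.

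\begin{lem}[Karpenko]
\label{order.lem}
If $U\succeq V$ and $V\succeq U$, then $U\simeq V$.
\end{lem}

\begin{proof}
Let $f:U\to V$ and $g:V\to U$ be given by the two relations. Write $U=(X,\pi)$ and choose $E/F$ such that $M(X_E)$ is pure Tate. The ring $\End(M(X_E))$ is finite, so some power $e=(g\circ f)^n$ with $n\geq1$ becomes idempotent over $E$. By the nilpotence principle, for a large enough power $q$ of $p$,
\[e^{2q}-e^q=(e^2-e)^q=0.\]
Thus $e^q$ is an idempotent of $\End(U)$. It is non-zero, because $\epsilon_U\circ e^q=\epsilon_U\neq0$. As $U$ is indecomposable, $e^q$ is the identity, and $g\circ f$ is invertible. By symmetry so is $f\circ g$, hence $f$ is an isomorphism.
\end{proof}

\section{Tate polynomials and function fields}

Let $P$ be a geometrically split motive over any field. The ranks of its pure Tate summands are bounded, as one sees over a field which splits $P$. Following \cite[Def.~3.5]{DQ}, a pure Tate summand of largest rank is called a \emph{Tate trace} of $P$, and denoted by $\Tr(P)$.

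\begin{defi}
For $i\in\mz$, let $r_i(P)$ be the rank of the bilinear pairing
\[\Hom(\Lambda\{i\},P)\times\Hom(P,\Lambda\{i\})\longrightarrow\Lambda,\qquad(\alpha,\beta)\longmapsto\beta\circ\alpha.\]
The \emph{Tate polynomial} of $P$ is $\tau(P)=\sum_i r_i(P)\,t^i$.
\end{defi}

The pairings of $P\oplus Q$ are the orthogonal sums of those of $P$ and $Q$, and shifting $P$ shifts the index $i$. Therefore
\begin{equation}
\label{linear.eq}
\tau(P\oplus Q)=\tau(P)+\tau(Q),\qquad\tau(a\cdot P)=a\,\tau(P),\qquad\tau(\Lambda)=1.
\end{equation}

\begin{lem}
\label{trace.lem}
If $a\cdot\Lambda$ is a Tate trace of $P$, then $\tau(P)=a$. In particular, $\tau(P)$ belongs to $\mn[t,t^{-1}]$, the Tate trace is unique up to isomorphism, and two geometrically split motives have isomorphic Tate traces exactly when their Tate polynomials are equal.
\end{lem}

\begin{proof}
Write $P\simeq a\cdot\Lambda\oplus Q$. If one of the pairings of $Q$ were non-zero, it would take the value $\beta\circ\alpha=1$. The projector $\alpha\circ\beta$ would then split off a summand $\Lambda\{i\}$ from $Q$, against the maximality of the rank. So $\tau(Q)=0$, and $\tau(P)=a$ by \eqref{linear.eq}.
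\end{proof}

We now determine when the Tate polynomial of an upper motive vanishes over a function field.

\begin{lem}
\label{support.lem}
Let $U=(X,\pi)$ and $V=(Y,\rho)$ be upper motives, and let $L=F(X)$. Then $\tau(V_L)\neq0$ if and only if $U\succeq V$.
\end{lem}

\begin{proof}
Assume that $f:U\to V$ satisfies $\epsilon_V\circ f=\epsilon_U$. The generic point of $X$ gives a rational point of $X_L$, hence a morphism $\eta:\Lambda\to M(X_L)$. The composition
\[\Lambda\xrightarrow{\ \eta\ }M(X_L)\xrightarrow{\ \pi_L\ }U_L\xrightarrow{\ f_L\ }V_L\xrightarrow{\ (\epsilon_V)_L\ }\Lambda\]
equals $(\epsilon_X)_L\circ\eta=\deg(\eta)=1$. So $r_0(V_L)\neq0$.

Conversely, if $r_i(V_L)\neq0$, there are $\alpha\in\Ch_i(Y_L)$ and $\beta\in\Ch^i(Y_L)$ such that $\deg(\alpha\cdot\beta)\neq0$ in $\Lambda$. Hence $Y_L$ has a closed point of degree $d$ prime to $p$. View $Y_L$ as the generic fiber of $p_1:X\times Y\to X$, and let $Z\subset X\times Y$ be the closure of this point. Then $\dim Z=\dim X$ and ${p_1}_*[Z]=d\,[X]$, so that $\gamma=d^{-1}[Z]$ is a morphism $M(X)\to M(Y)$ with $\epsilon_Y\circ\gamma=\epsilon_X$. The morphism $f=\rho\circ\gamma\circ\pi:U\to V$ satisfies $\epsilon_V\circ f=\epsilon_U$.
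\end{proof}

\section{Motivic isomorphisms and tables of marks}

We come to the criterion itself, for which we keep the terminology of \cite[Def.~3.12, 4.1]{DQ}.

\begin{defi}
The category $\IM$ consists of the motives $M$ over $F$ which admit a decomposition $M\simeq\bigoplus_{k=1}^rU_{X_k}\{i_k\}$, where $U_{X_k}$ is an upper motive of $X_k$ and $i_k\in\mz$. For any such decomposition, the fields $F(X_1),\dots,F(X_r)$ form a \emph{partial splitting family} of $M$.
\end{defi}

Note that the varieties $X_k$ need not be geometrically irreducible, and that the characteristic of $F$ is arbitrary.

\begin{thm}
\label{main.thm}
For $M$ and $N$ in $\IM$, the three conditions below are equivalent:
\begin{enumerate}
\item[(i)] $M\simeq N$;
\item[(ii)] $\Tr(M_L)\simeq\Tr(N_L)$ for every field extension $L/F$;
\item[(iii)] for some partial splitting families $\mathcal C_M$ of $M$ and $\mathcal C_N$ of $N$, we have $\Tr(M_L)\simeq\Tr(N_L)$ for every $L\in\mathcal C_M\cup\mathcal C_N$.
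\end{enumerate}
\end{thm}

\begin{proof}
The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are clear. Assume $(iii)$. Among the upper motives in the two decompositions defining $\mathcal C_M$ and $\mathcal C_N$, keep one in each isomorphism class, say $U_1,\dots,U_n$. Collecting terms, we get
\[M\simeq\bigoplus_{k=1}^na_k\cdot U_k\quad\mbox{and}\quad N\simeq\bigoplus_{k=1}^nb_k\cdot U_k,\qquad a_k,b_k\in\mn[t,t^{-1}].\]
Suppose that $a_k\neq b_k$ for some $k$. By Lemma~\ref{order.lem}, the finite set of those $U_k$ with $a_k\neq b_k$ is partially ordered by $\succeq$. Let $U_j$ be a minimal element, and let $L\in\mathcal C_M\cup\mathcal C_N$ be the function field of its variety. By Lemma~\ref{support.lem}, we have $\tau((U_j)_L)\neq0$, while $\tau((U_k)_L)=0$ for every other $k$ with $a_k\neq b_k$. Lemma~\ref{trace.lem} and \eqref{linear.eq} now give
\begin{equation}
\label{key.eq}
0=\tau(M_L)-\tau(N_L)=\sum_{k=1}^n(a_k-b_k)\,\tau((U_k)_L)=(a_j-b_j)\,\tau((U_j)_L).
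\end{equation}
This is impossible in the domain $\mz[t,t^{-1}]$. Hence $a_k=b_k$ for all $k$, and $M\simeq N$.
\end{proof}

\begin{rem}
Over a field extension, an upper motive may acquire Tate summands with several different shifts. This is why the proof in \cite{DQ} has to work at the lowest shift and remove one summand at a time. In \eqref{key.eq}, all these summands are absorbed in the factor $\tau((U_j)_L)$, of which we only need to know that it is not zero.
\end{rem}

The proof can be rephrased in terms of a matrix. Let $U_1,\dots,U_n$ be pairwise non-isomorphic upper motives of varieties with function fields $L_1,\dots,L_n$. By Lemma~\ref{order.lem}, we may number them so that $U_j\succeq U_k$ implies $j\geq k$.

\begin{defi}
\label{table.def}
The \emph{table of marks} of $U_1,\dots,U_n$ is the $n\times n$ matrix with entries $m_{jk}=\tau((U_k)_{L_j})$.
\end{defi}

By Lemma~\ref{support.lem}, this matrix is lower triangular and its diagonal entries are non-zero. The following example explains its name.

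\begin{ex}
Let $E/F$ be a Galois extension whose group $\Gamma$ is a finite $p$-group. For a subgroup $H$, the motive $U_H=M(\Spec E^H)$ corresponds to the permutation module $\Lambda[\Gamma/H]$. The invariants of this module form a line, so it is indecomposable and $U_H$ is an upper motive. Let $K$ be another subgroup. Over $E^K$, the variety $\Spec E^H$ has one point for each $K$-orbit in $\Gamma/H$, of degree the size of the orbit. Only the points of degree $1$ contribute to the Tate polynomial, hence
\[\tau((U_H)_{E^K})=|(\Gamma/H)^K|.\]
These are the entries of Burnside's table of marks of $\Gamma$.
\end{ex}

\section{Application to motivic decompositions}

Once the upper motives which may occur in a motive are known, the table of marks yields its decomposition.

\begin{cor}
\label{formula.cor}
In the setting of Definition~\ref{table.def}, let $M\simeq\bigoplus_{k=1}^na_k\cdot U_k$. The polynomials $a_1,\dots,a_n$ are given recursively by
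\[a_j=\frac{1}{m_{jj}}\Bigl(\tau(M_{L_j})-\sum_{k<j}m_{jk}\,a_k\Bigr).\]
In particular, they only depend on the isomorphism class of $M$.
\end{cor}

\begin{proof}
By \eqref{linear.eq} and triangularity, $\tau(M_{L_j})=\sum_{k\leq j}m_{jk}\,a_k$, with $m_{jj}\neq0$.
\end{proof}

Since shifts only enter the argument as scalars, we may also forget them.

\begin{cor}
\label{rank.cor}
Let $M=\bigoplus_{k=1}^rU_{X_k}\{i_k\}$ and $N=\bigoplus_{\ell=1}^sU_{Y_\ell}\{j_\ell\}$ be sums of shifts of upper motives. The conditions below are equivalent:
\begin{enumerate}
\item[(i)] $r=s$ and, after renumbering, $U_{X_k}\simeq U_{Y_k}$ for all $k$;
\item[(ii)] $\Tr(M_L)$ and $\Tr(N_L)$ have the same rank for every field extension $L/F$;
\item[(iii)] they have the same rank whenever $L$ is one of the fields $F(X_k)$ or $F(Y_\ell)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{trace.lem}, the rank of the Tate trace is the value of the Tate polynomial at $t=1$. It is additive and unchanged by shifts, whence $(i)\Rightarrow(ii)\Rightarrow(iii)$. Assume $(iii)$ and define $U_k$, $a_k$ and $b_k$ as in the proof of Theorem~\ref{main.thm}. We must show that $a_k(1)=b_k(1)$ for all $k$. If not, let $U_j$ be minimal among the $U_k$ with $a_k(1)\neq b_k(1)$, and let $L$ be the function field of its variety. The computation \eqref{key.eq}, carried out at $t=1$, shows that the product of $a_j(1)-b_j(1)$ with the rank of $\Tr((U_j)_L)$ is zero. This rank is positive by Lemma~\ref{support.lem}, a contradiction.
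\end{proof}

\begin{ex}
Let $G$ be a semi-simple group over $F$ which becomes of inner type over an extension of $p$-power degree. By a theorem of Karpenko \cite[\S 1]{K-outer}, every direct summand of the motive of a projective $G$-homogeneous variety lies in $\IM$. Theorem~\ref{main.thm} therefore gives the classification of these summands obtained in \cite{DQ}, and both corollaries apply to them.
\end{ex}

\end{document}
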